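\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4}

\begin{document}

\title{Necessary and sufficient stochastic conditions for $g$-subdiffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In T. Koszto{\l}owicz and A. Dutkiewicz, arXiv:2107.10532, the $g$--subdiffusion equation was obtained from one particular random walk, with the function $g$ and the parameter $\alpha$ built into its waiting times. We determine which walks lead to this equation. The waiting time may depend on the moment of arrival in any way, provided that a later arrival does not make an earlier departure more likely. Convergence to the Green's function for a single release time turns out to be equivalent to convergence of whole trajectories for all release times, and to an explicit condition on the waiting times and the mean square displacement. We also derive $g$--subdiffusion without assuming a time change or a power law. If the limiting mean square displacement is continuous and strictly increasing, the walk converges to $g$--subdiffusion exactly when its limiting kurtosis has the same value, other than 6, in all time windows.
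\end{abstract}

\maketitle

{\it Introduction.}
A molecule that is repeatedly trapped by its surroundings can spread more slowly than a Brownian particle. The Continuous Time Random Walk (CTRW) model with heavy-tailed waiting times describes this motion and gives the ordinary fractional subdiffusion equation \cite{mw,mk}. Processes whose character changes in time have been modelled by the $g$--subdiffusion equation, which contains the Caputo derivative with respect to a function $g$ \cite{kd,appl}. Koszto{\l}owicz and Dutkiewicz derived it from a CTRW based on $g$--convolutions and interpreted it as ordinary subdiffusion on the time scale $g(t)$ \cite{src}. An integral form of the equation and the corresponding time-changed process appear in Ref.~\cite{mtm}. In these constructions $g$ and $\alpha$ are put into the model at the start.

General limit theorems for CTRWs, which include waiting times that vary in time, start from assumptions on the steps and deduce a limit process \cite{lim,straka}; see Ref.~\cite{recent} for recent developments. The classical result in the opposite direction is the converse theorem of Darling and Kac \cite{dk}. It concerns dynamics that do not change in time and rests on the Laplace transform. In a changing medium the waiting time distribution is an unknown function of two times, and there is no convolution to transform.

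We prove two converse theorems for such media. Theorem 1 describes all walks, within a class that contains trap models with arbitrary time-dependent rates, that are attracted to a given $g$--subdiffusion equation. Theorem 2 shows that a constant kurtosis forces the existence of $g$ and $\alpha$. To our knowledge, both are new.

{\it $G$--subdiffusion equation and process.}
For $0<\alpha<1$ the equation is
\begin{equation}\label{eq}
\int_0^t\frac{[g(t)-g(u)]^{-\alpha}}{\Gamma(1-\alpha)}
\frac{\partial\tilde P(x,u)}{\partial u}\,du
=D\frac{\partial^2\tilde P(x,t)}{\partial x^2}.
\end{equation}
Its Green's function is the ordinary one taken at time $g(t)$ \cite{kd,src}, that is,
\begin{equation}\label{green}
\int e^{ikx}\tilde P(x,t)\,dx=E_\alpha\bigl(-Dk^2g^\alpha(t)\bigr),
\end{equation}
where $E_\alpha$ is the Mittag--Leffler function. We use Eq.~(\ref{green}) to define $\tilde P$ for every $\alpha\in(0,1]$ and every {\it clock} $g$, by which we mean a continuous, strictly increasing function on $[0,\infty)$ with $g(0)=0$.

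Let $\sigma$ be the stable subordinator, $\langle e^{-z\sigma(u)}\rangle=e^{-uz^\alpha}$, and let $\Lambda(t)=\inf\{u:\sigma(u)>t\}$. For $\alpha=1$ both are the identity. Let $B$ be an independent Brownian motion with $\langle B^2(u)\rangle=2Du$. The {\it $g$--subdiffusion process released at time $s$} is
\begin{equation}\label{proc}
B\bigl(\Lambda(g(t)-g(s))\bigr),\qquad t\ge s.
\end{equation}

We need the following standard facts \cite{bingham,bertoin}. The variable $\sigma(v^\alpha)$ has the law of $v\sigma(1)$, and all negative moments of $\sigma(1)$ are finite. The process $\Lambda$ is continuous and $\langle e^{-z\Lambda(t)}\rangle=E_\alpha(-zt^\alpha)$ for all real $z$. The mean value of $d\Lambda(r_1)\cdots d\Lambda(r_j)$ has the symmetric density
\begin{equation}\label{bing}
\frac{[r_1(r_2-r_1)\cdots(r_j-r_{j-1})]^{\alpha-1}}{\Gamma^j(\alpha)},
\quad r_1<\dots<r_j.
\end{equation}
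Thus for $s=0$ the process (\ref{proc}) has the density $\tilde P$. For any $s<t$ its Mean Square Displacement (MSD) is $2Dm_g(s,t)$ and its kurtosis is $K_\alpha$, where
\begin{equation}\label{mg}
m_g(s,t)=\frac{[g(t)-g(s)]_+^\alpha}{\Gamma(1+\alpha)},\quad
K_\alpha=\frac{6\Gamma^2(1+\alpha)}{\Gamma(1+2\alpha)},
\end{equation}
and $z_+=\max(z,0)$. The function $\alpha\mapsto K_\alpha$ is a decreasing bijection of $(0,1]$ onto $[3,6)$.

Let $H(b)=\sigma(\Lambda(b))$ be the point at which $\sigma$ passes the level $b>0$. It has the law of $bH(1)$, and $H(1)\ge1$. For $g(t)=t$ and $t>b$,
\begin{align}
\langle m_g(H(b),t)\rangle&=m_g(0,t)-m_g(0,b),\label{H1}\\
\Pr[H(b)>t]&=\int_0^b\frac{(t-r)^{-\alpha}}{\Gamma(1-\alpha)}\,m_g(0,dr),\label{H2}
\end{align}
with $1/\Gamma(0)=0$. Here and below, $m(s,dr)$ denotes the Stieltjes measure of $r\mapsto m(s,r)$, and $\int_a^b$ runs over $(a,b]$.

{\it Model of random walk in a changing medium.}
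We consider a sequence of walks labelled by a length $\epsilon\to0$, and put $\tau=\epsilon^2/2D$. The jumps are $\epsilon\xi_1,\epsilon\xi_2,\dots$, where the $\xi_i$ are independent copies of a variable $\xi$ with $\langle\xi\rangle=0$, $\langle\xi^2\rangle=1$, and $\langle\xi^4\rangle<\infty$. They are independent of the jump moments.

A particle that arrives at a site, or is released there, at time $s$ is still there at time $t$ with probability $U_\epsilon(s,t)$, whatever its earlier history. This function is nonincreasing and right-continuous in $t$, and equals 1 for $t\le s$. The jump moments $T_1,T_2,\dots$ thus form a Markov chain started from the release time $T_0=s$. As usual, only finitely many jumps occur in a finite time. Our one structural assumption is
\begin{equation}\label{mono}
U_\epsilon(s,t)\le U_\epsilon(s',t)\quad\mbox{for }s\le s',
\end{equation}
which is the stochastic monotonicity of the chain \cite{daley}. It holds for every ordinary CTRW and for the model of Ref.~\cite{src}. It also holds for every trap model
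\begin{equation}\label{trap}
U_\epsilon(s,t)=\Bigl\langle\exp\Bigl[-\int_s^t\gamma_\epsilon(y,r)\,dr\Bigr]\Bigr\rangle_y ,
\end{equation}
in which a depth $y$ is drawn from a fixed distribution after each jump and the escape rate $\gamma_\epsilon(y,r)\ge0$ depends arbitrarily on depth and time.

For a particle released at time $s$, let $N(s,t)$ be its number of jumps and $X_\epsilon(s,t)$ its displacement up to time $t$. We define
\begin{equation}
L_\epsilon=\tau N,\quad
m_\epsilon=\langle L_\epsilon\rangle=\frac{\langle X_\epsilon^2\rangle}{2D},\quad
{\cal K}_\epsilon=\frac{\langle X_\epsilon^4\rangle}{\langle X_\epsilon^2\rangle^2},
\end{equation}
with $m_\epsilon(s,t)=0$ for $s\ge t$.

All release times can be realized together by setting $T_{n+1}=\inf\{t:U_\epsilon(T_n,t)\le V_n\}$, with independent $V_n$ uniform on $(0,1)$. By Eq.~(\ref{mono}), $N(s,t)$ is then nonincreasing in $s$. So $m_\epsilon(s,t)$ is {\it monotone}: it does not decrease when the window $[s,t]$ is enlarged. Restarting the walk at $T_j$, we also get for $N=N(s,t)$
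\begin{equation}\label{submult}
\Pr[N\ge j+n]\le\Pr[N\ge j]\Pr[N\ge n],
\end{equation}
so all moments of $N$ are finite.

Three more relations follow from the Markov property. Let $s\le b\le t$, and let $H_\epsilon(b)$ be the moment of the first jump after $b$. Restarting the walk at this moment gives
\begin{align}
m_\epsilon(s,t)&-m_\epsilon(s,b)\nonumber\\
&=\langle m_\epsilon(H_\epsilon(b),t)\rangle+\tau\Pr[H_\epsilon(b)\le t]\nonumber\\
&\le m_\epsilon(b,t)+\tau.\label{first}
\end{align}
From now on $H_\epsilon(b)$ refers to release at $s=0$. Summing over the last jump made up to time $b$, we find
\begin{equation}\label{last}
\Pr[H_\epsilon(b)>t]=U_\epsilon(0,t)+\int_0^b\frac{U_\epsilon(r,t)}{\tau}\,m_\epsilon(0,dr).
\end{equation}
Finally, $\langle X_\epsilon^4\rangle=\epsilon^4[3\langle N(N-1)\rangle+\langle\xi^4\rangle\langle N\rangle]$, and counting pairs of jumps gives
\begin{align}
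{\cal K}_\epsilon(s,t)\,m_\epsilon^2(s,t)={}&6\int_s^t m_\epsilon(r,t)\,m_\epsilon(s,dr)\nonumber\\
&+\tau\langle\xi^4\rangle m_\epsilon(s,t).\label{kurt}
\end{align}

We shall pass to the limit in such integrals as follows. Suppose that $m_\epsilon$ converges pointwise to a continuous function $m$. By monotonicity the convergence is uniform on bounded sets. If $f_\epsilon\to f$ uniformly on $[0,t]$ and $f$ is continuous, then
\begin{equation}\label{limint}
\int_0^t f_\epsilon(r)\,m_\epsilon(s,dr)\to\int_0^t f(r)\,m(s,dr)
\end{equation}
uniformly in $s$, and the limit is continuous in $s$. To see this, approximate $f$ uniformly by smooth functions and integrate by parts.

{\it The case of a given function $g$.}
We first find the walks that lead to a prescribed equation.

\smallskip
{\bf Theorem 1.} {\it Let $\alpha\in(0,1]$, let $g$ be a clock, and assume Eq.~(\ref{mono}). The following conditions are equivalent as $\epsilon\to0$.

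{\rm(a)} For every $s\ge0$ the trajectory $X_\epsilon(s,\cdot)$ converges in law, in the Skorokhod topology, to the process (\ref{proc}).

{\rm(b)} For every $t>0$ the law of $X_\epsilon(0,t)$ converges weakly to $\tilde P(x,t)dx$.

{\rm(c)} $m_\epsilon(s,t)\to m_g(s,t)$ for all $0\le s<t$.

{\rm(d)} $m_\epsilon(0,t)\to m_g(0,t)$ for all $t>0$, and
\begin{equation}\label{tail}
\frac{U_\epsilon(s,t)}{\tau}\to\frac{[g(t)-g(s)]^{-\alpha}}{\Gamma(1-\alpha)}
\quad\mbox{for }0<s<t.
\end{equation}
They imply ${\cal K}_\epsilon(s,t)\to K_\alpha$ for all $0\le s<t$.}
\smallskip

Relabelling each moment $t$ as $g(t)$ preserves the model and Eq.~(\ref{mono}). In the proof we therefore take $g(t)=t$, on a time axis that may have a finite right end. Random moments are said to converge if their distribution functions converge at the continuity points on this axis. Clearly (a) implies (b).

We begin with (c)$\Rightarrow$(a). Write each $N(s,t_i)$ as a sum of the indicators of $T_n\le t_i$, and order the indices. This gives
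\begin{align}
\Bigl\langle\prod_{i=1}^jL_\epsilon(s,t_i)\Bigr\rangle
={}&\sum_\pi\int_0^{t_{\pi(1)}}\!m_\epsilon(s,dr_1)\cdots\nonumber\\
&\times\int_0^{t_{\pi(j)}}\!m_\epsilon(r_{j-1},dr_j)+O(\tau).
\end{align}
The sum runs over permutations. Terms with coinciding indices are bounded integrals of lower order multiplied by a positive power of $\tau$, and make up the remainder. By Eq.~(\ref{limint}), applied $j$ times, and Eq.~(\ref{bing}), these moments tend to those of $\Lambda(t_i-s)$. In particular ${\cal K}_\epsilon\to K_\alpha$.

Since $\Lambda$ has exponential moments, the finite-dimensional distributions converge. The paths of $L_\epsilon(s,\cdot)$ are nondecreasing and the limit is continuous, so they converge as processes \cite{js}. By Donsker's theorem $\epsilon\sum_{i\le u/\tau}\xi_i$ converges to $B(u)$, jointly with $L_\epsilon$ by independence. Composition is continuous at continuous paths \cite{bill}, and (a) follows.

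For the converse implications we must recover all release times from the release at $0$. The next lemma does this.

\smallskip
{\bf Lemma 1.} {\it Fix $t$ and let $m_\epsilon(0,t)$ be bounded. Let $Z>0$ have finite negative moments of all orders. Suppose that for every $v>0$ there are random moments $Z_\epsilon(v)$ converging to $vZ$ such that
\begin{equation}\label{probe}
\langle m_\epsilon(Z_\epsilon(v),t)\rangle\to\langle m_g(vZ,t)\rangle .
\end{equation}
Then $m_\epsilon(s,t)\to m_g(s,t)$ for $0<s<t$.}
\smallskip

By Helly's theorem, any subsequence of the monotone functions $m_\epsilon(\cdot,t)$ has a further subsequence with a pointwise limit $f$. If $r_\epsilon\to r$ and $f$ is continuous at $r$, monotonicity gives $m_\epsilon(r_\epsilon,t)\to f(r)$. The discontinuities of $f$ are countable, so for almost every $v$ the variable $vZ$ avoids them with probability one. For these $v$, Eq.~(\ref{probe}) says that $\langle h(vZ)\rangle=0$, where $h=f-m_g(\cdot,t)$ is bounded and vanishes beyond $t$. For $j=1,2,\dots$ Fubini's theorem gives
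\begin{equation}
0=\int_0^\infty\! v^{j-1}\langle h(vZ)\rangle\,dv
=\langle Z^{-j}\rangle\int_0^t r^{j-1}h(r)\,dr.
\end{equation}
Hence $h=0$ almost everywhere. As $f$ is monotone and $m_g$ is continuous, $h=0$ throughout $(0,t)$. This proves the lemma.

Now assume (b). The characteristic function of $X_\epsilon(0,t)$ is $\langle e^{-z_\epsilon L_\epsilon(0,t)}\rangle$, where $z_\epsilon=-\tau^{-1}\ln\langle e^{ik\epsilon\xi}\rangle\to Dk^2$. For $k\ne0$ we have $e^{-z_\epsilon u}\to e^{-Dk^2u}$ uniformly in $u\ge0$. By Eq.~(\ref{green}) and the continuity theorem for Laplace transforms, $L_\epsilon(0,t)$ converges in law to $\Lambda(t)$. In particular $\Pr[L_\epsilon(0,t)\ge u_0]\le1/2$ for some $u_0$ and all small $\epsilon$. Equation (\ref{submult}) then gives uniform exponential tails, so $m_\epsilon(0,t)\to m_g(0,t)$.

Let $n=\lceil v^\alpha/\tau\rceil$. The events $T_n\le r$ and $L_\epsilon(0,r)\ge n\tau$ coincide, so $T_n$ converges to $\sigma(v^\alpha)$. The Markov properties of $T_n$ and $\sigma$ give
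\begin{align}
\langle m_\epsilon(T_n,t)\rangle&=\langle[L_\epsilon(0,t)-n\tau]_+\rangle\nonumber\\
&\to\langle[\Lambda(t)-v^\alpha]_+\rangle=\langle m_g(\sigma(v^\alpha),t)\rangle.
\end{align}
Lemma 1 with $Z=\sigma(1)$ proves (c).

Next assume (d), and let $0<b<t$. For $r\le b$ the ratio $U_\epsilon(r,t)/\tau$ is bounded, by Eqs.~(\ref{mono}) and (\ref{tail}). It converges uniformly on every interval $[a,b]$ with $a>0$, and $\lim m_\epsilon(0,a)$ is small for small $a$. Equations (\ref{last}) and (\ref{H2}) therefore show that $H_\epsilon(b)$ converges to $H(b)$. Equations (\ref{first}) and (\ref{H1}) give Eq.~(\ref{probe}) with $Z_\epsilon(v)=H_\epsilon(v)$ and $Z=H(1)$; for $v\ge t$ both sides vanish. Lemma 1 again proves (c).

It remains to show that (c) implies Eq.~(\ref{tail}). By Eqs.~(\ref{first}) and (\ref{H1}) and the uniform convergence of $m_\epsilon$,
\begin{equation}
\langle[t-H_\epsilon(b)]_+^\alpha\rangle\to\langle[t-H(b)]_+^\alpha\rangle
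\quad\mbox{for all }t.
\end{equation}
A measure $\mu$ is determined by its Abel integral $\int(t-r)_+^\alpha\mu(dr)$. So all subsequential limits agree, and $H_\epsilon(b)$ converges to $H(b)$. Subtracting Eq.~(\ref{last}) at two levels $0<a<b<t$, we get
\begin{equation}
\int_a^b\frac{U_\epsilon(r,t)}{\tau}m_\epsilon(0,dr)
\to\int_a^b\frac{(t-r)^{-\alpha}}{\Gamma(1-\alpha)}m_g(0,dr).
\end{equation}
The integrand on the left lies between $U_\epsilon(a,t)/\tau$ and $U_\epsilon(b,t)/\tau$. Divide by the mass of $(a,b]$. The choice $a=s$, $b\downarrow s$ bounds the upper limit of $U_\epsilon(s,t)/\tau$, and the choice $b=s$, $a\uparrow s$ bounds the lower limit. This gives Eq.~(\ref{tail}) and completes the proof of Theorem 1.

{\it The case of an unknown function $g$.}
In the next statement neither $g$ nor $\alpha$ is given.

\smallskip
{\bf Theorem 2.} {\it Assume Eq.~(\ref{mono}), and let $m_\epsilon(0,t)$ converge for all $t\ge0$ to a continuous, strictly increasing function $M(t)$. Conditions {\rm(a)--(d)} hold for some $\alpha$ and $g$ if and only if there is a number $K\ne6$ such that
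\begin{equation}\label{const}
{\cal K}_\epsilon(s,t)\to K\quad\mbox{for all }0\le s<t.
\end{equation}
In this case $\alpha$ and $g$ are determined by}
\begin{equation}\label{ag}
K_\alpha=K,\qquad g(t)=[\Gamma(1+\alpha)M(t)]^{1/\alpha}.
\end{equation}

Necessity is contained in Theorem 1, so we assume Eq.~(\ref{const}). Since $m_\epsilon(s,t)\le m_\epsilon(0,t)$, any subsequence has a further one along which $m_\epsilon\to m$ at all pairs of rational times. The limit is monotone, and by Eq.~(\ref{first})
\begin{equation}\label{subadd}
m(s,t)\le m(s,b)+m(b,t),\qquad s\le b\le t.
\end{equation}
In particular $m(s,t)\ge M(t)-M(s)>0$ for $s<t$. Equation (\ref{kurt}) and monotonicity give $K\le6$, while $\langle N^2\rangle\ge\langle N\rangle^2$ gives $K\ge3$. Thus $K=K_\alpha$ for one $\alpha\in(0,1]$. We write $\kappa=K/6<1$.

We claim that $m$ is small on short windows. Fix a real $r>0$, let $a$ be the infimum of $m(s,t)$ over rational $s<r<t$, and suppose that $a>0$. Choose rational $s_0<s_1<r<t_0$ such that $a'=\kappa m^2(s_0,t_0)/a<a$. Let $s\in(s_1,r)$ and $t>r$ be rational. Keeping only the part $(s_0,s]$ of the integral in Eq.~(\ref{kurt}), we get
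\begin{equation}
\kappa m^2(s_0,t_0)\ge m(s,t_0)\,m(s_0,s)\ge a\,m(s_0,s),
\end{equation}
so $m(s_0,s)\le a'$. By Eq.~(\ref{first}), the lower limit of $\Pr[H_\epsilon(s_0)\le s_1]$ is at least $p=1-M(s_0)/M(s_1)>0$. After a jump at a moment $v\in(s_0,s_1]$, the mean number of jumps in $(s,t]$, multiplied by $\tau$, is
\begin{equation}
m_\epsilon(v,t)-m_\epsilon(v,s)\ge m_\epsilon(s,t)-m_\epsilon(s_0,s).
\end{equation}
Hence $M(t)-M(s)\ge p(a-a')$. Letting $s,t\to r$ contradicts the continuity of $M$, so $a=0$. Near $r=0$ we simply use $m(s,t)\le M(t)\to0$.

By compactness, $m(s,t)\to0$ as $t-s\to0$, uniformly on bounded sets. Together with monotonicity and Eq.~(\ref{subadd}), this makes $m$ uniformly continuous on bounded sets. It extends continuously to all real times, and monotonicity gives $m_\epsilon\to m$ everywhere. Equations (\ref{kurt}) and (\ref{limint}) now yield the {\it kurtosis equation}
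\begin{equation}\label{fe}
\int_s^t m(r,t)\,m(s,dr)=\frac{\Gamma^2(1+\alpha)}{\Gamma(1+2\alpha)}\,m^2(s,t).
\end{equation}
All that remains is to solve it.

\smallskip
{\bf Lemma 2.} {\it Let $\alpha\in(0,1]$. Let $m(s,t)$ be continuous, monotone, positive for $s<t$, and zero for $s=t$. If Eqs.~(\ref{subadd}) and (\ref{fe}) hold in all windows, then $m^{1/\alpha}$ is additive:}
\begin{equation}\label{add}
m^{1/\alpha}(s,t)=m^{1/\alpha}(s,b)+m^{1/\alpha}(b,t),\quad s\le b\le t.
\end{equation}

Given the lemma, Eq.~(\ref{add}) with $s=0$ shows that $m=m_g$, with $g$ as in Eq.~(\ref{ag}). This limit does not depend on the subsequence. Hence (c) holds, which proves Theorem 2.

{\it Solution of the kurtosis equation.}
We now prove Lemma 2. For an interval $J=[s,t]$ we call $\ell(J)=m^{1/\alpha}(s,t)$ its {\it size}. For a partition ${\cal P}$ of an interval into $n({\cal P})$ subintervals, called pieces, let $S({\cal P})$ be the sum of their sizes. The aim is to show that $S$ does not depend on the partition. We construct partitions that nearly maximize and nearly minimize $S$ on a common scale, and show that passing to their common refinement hardly changes either sum.

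Step 1: a single cut. Cutting $J$ at $r$ produces pieces of sizes $y_1\ell(J)$ and $y_2\ell(J)$, with $y_1,y_2\in[0,1]$. Equation (\ref{subadd}) gives $y_1^\alpha+y_2^\alpha\ge1$. Put
\begin{equation}
\rho=y_1+y_2\in[2^{-1/\alpha},2],\qquad\theta=y_1/\rho.
\end{equation}
As $r$ runs through $J$, $y_1$ does not decrease and $y_2$ does not increase. So $\theta$ moves continuously and monotonically from 0 to 1, and its value determines $y_1$ and $y_2$. Thus $\rho=\rho_J(\theta)$ is a continuous function with $\rho_J(0)=\rho_J(1)=1$.

Equation (\ref{fe}) reads $\kappa=\int y_2^\alpha\,d(y_1^\alpha)$. Since $y_1y_2=0$ at both ends, integration by parts gives
\begin{align}
\kappa&=\frac12\int\bigl[y_2^\alpha\,d(y_1^\alpha)-y_1^\alpha\,d(y_2^\alpha)\bigr]\nonumber\\
&=\frac\alpha2\int_0^1\rho_J^{2\alpha}(\theta)\,[\theta(1-\theta)]^{\alpha-1}d\theta.
\end{align}
For $\rho_J\equiv1$ the last expression is $\alpha\Gamma^2(\alpha)/[2\Gamma(2\alpha)]=\kappa$. Therefore, for every $J$,
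\begin{equation}\label{mean}
\int_0^1\rho_J^{2\alpha}\,d\beta=1,
\end{equation}
where $\beta$ is the probability measure with density proportional to $[\theta(1-\theta)]^{\alpha-1}$. We draw two conclusions.

First, there is $c\in(0,1]$, depending only on $\alpha$, such that for every $J$ and every real $\lambda$ some interior cut satisfies
\begin{equation}\label{gain}
\lambda(y_1+y_2-1)+\sqrt{y_1}+\sqrt{y_2}-1\ge c.
\end{equation}
Indeed, the function $(\rho^{2\alpha}-1)/(\rho-1)$, extended by continuity to $\rho=1$, lies between two positive constants on $[0,2]$. Weight $\beta$ by this function of $\rho_J$ and normalize. By Eq.~(\ref{mean}), $y_1+y_2$ has mean 1 under the new measure. Since $\sqrt{y_2}\ge y_2$, the mean of the left side of Eq.~(\ref{gain}) is at least the mean of $\sqrt{y_1}-y_1\ge0$. The weight of the range $1/8\le\theta\le1/4$ is bounded below, and there $2^{-3-1/\alpha}\le y_1\le1/2$. This proves Eq.~(\ref{gain}).

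Second, for every $\zeta>0$ there is $C_\zeta$ such that, for every $J$ and either sign,
\begin{equation}\label{harn}
\max|\rho_J-1|\le\zeta+C_\zeta\max[\pm(\rho_J-1)].
\end{equation}
Otherwise there would be a sequence of intervals with $\max[\pm(\rho_J-1)]\to0$ for one sign and $\max|\rho_J-1|>\zeta$. By Eq.~(\ref{mean}), $\int|\rho_J^{2\alpha}-1|\,d\beta\to0$, so $\rho_J\to1$ almost everywhere along a subsequence. The functions $\theta\rho_J$ and $(1-\theta)\rho_J$ are monotone and have fixed end values. They therefore converge uniformly to $\theta$ and $1-\theta$. Their sum $\rho_J$ converges uniformly to 1, a contradiction.

Step 2: refinement to a given scale. Put $A=9/c^2$ and
\begin{equation}
R_\delta({\cal P})=\sum_{J\in{\cal P}}\bigl[\sqrt{\delta\ell(J)}-2\delta\bigr].
\end{equation}
Fix a sign, numbers $\eta,\delta>0$, and a partition ${\cal P}_0$ whose pieces have sizes at least $4\delta$. We claim that ${\cal P}_0$ has a refinement ${\cal P}$ with all sizes smaller than $A\delta$ and
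\begin{equation}\label{refine}
\Psi({\cal P})\equiv\pm S({\cal P})+\eta R_\delta({\cal P})\ge\pm S({\cal P}_0).
\end{equation}
The inequality holds for ${\cal P}_0$ itself. As long as there is a piece of size $\ell\ge A\delta$, cut it according to Eq.~(\ref{gain}) with $\lambda=\pm\eta^{-1}\sqrt{\ell/\delta}$. This increases $\Psi$ by at least $\eta(c\sqrt{\delta\ell}-2\delta)\ge\eta\delta$. But $\Psi$ is bounded above. Pieces of sufficiently small size contribute negatively to it, and by the uniform continuity of $m$ the number of the other pieces is bounded. So the cutting stops, and the claim follows.

Step 3: the sums are bounded. We show that every partition ${\cal P}$ of any interval $I$ satisfies
\begin{equation}\label{bound}
S({\cal P})\le2A^2\ell(I).
\end{equation}
Let $\delta$ be small. Apply Step 2 to the undivided interval $I$, with the minus sign and $\eta=1$. Since $\ell-\sqrt{\delta\ell}+2\delta\ge\delta$, we obtain a partition ${\cal G}$ with at most $\ell(I)/\delta$ pieces, all of size below $A\delta$.

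Next apply Step 2 to each $J\in{\cal P}$, with the plus sign, $\eta=1$, and $A\delta$ in place of $\delta$. A piece of size at most $A\delta$ contributes at most 0 to $\Psi$. Any other piece contributes at most $2A^2\delta$. So $J$ contains at least $\ell(J)/(2A^2\delta)$ nonoverlapping intervals of size above $A\delta$. By monotonicity each of them has a division point of ${\cal G}$ in its interior. Summing over $J$ gives $S({\cal P})/(2A^2\delta)\le\ell(I)/\delta$, which is Eq.~(\ref{bound}).

Step 4: stability of nearly extremal partitions. Fix $I$. Let $S^+$ and $S^-$ be the supremum and the infimum of $S$ over its partitions. By Step 3 they are finite. Put $\Delta^\pm({\cal P})=|S({\cal P})-S^\pm|$. Cutting each piece where $\pm\rho_J$ is largest cannot take the sum outside $[S^-,S^+]$, so
\begin{equation}
\sum_{J\in{\cal P}}\ell(J)\max[\pm(\rho_J-1)]\le\Delta^\pm({\cal P}).
\end{equation}
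By Eq.~(\ref{harn}), cutting each piece at most once, at any point, changes $S$ by at most $\zeta S^++C_\zeta\Delta^\pm({\cal P})$. Here $\zeta>0$ is arbitrary, and the operation can be repeated. Consequently, if $\Delta^\pm\to0$ along a family of partitions and $j$ is fixed, then $\Delta^\pm\to0$ also after at most $j$ arbitrary points are inserted into each piece.

Step 5: comparison. Given $\eta>0$, choose partitions ${\cal P}_0^\pm$ with $\Delta^\pm({\cal P}_0^\pm)\le\eta S^+$. Apply Step 2 to each, with the corresponding sign and a common small $\delta$, and call the results ${\cal P}^\pm$. Since $\sqrt{\delta\ell}\le\ell+\delta$, we have $R_\delta\le S^+-n\delta$. Equation (\ref{refine}) then gives
\begin{equation}
0\le\Delta^\pm({\cal P}^\pm)\le\eta\bigl[2S^+-n({\cal P}^\pm)\delta\bigr].
\end{equation}
Thus $n({\cal P}^\pm)\le2S^+/\delta$, and $\Delta^\pm({\cal P}^\pm)\to0$ as $\eta\to0$.

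Let ${\cal Q}$ be the common refinement of ${\cal P}^+$ and ${\cal P}^-$, and fix an integer $j\ge1$. Call a piece of ${\cal P}^\pm$ crowded if its interior contains more than $j$ division points of ${\cal P}^\mp$. There are at most $2S^+/(j\delta)$ crowded pieces, so their total size is at most $2AS^+/j$. We pass from ${\cal P}^\pm$ to ${\cal Q}$ in two stages. Subdividing the uncrowded pieces leaves $\Delta^\pm\to0$, by Step 4. Subdividing the crowded ones changes $S$ by at most $4A^3S^+/j$, by Eq.~(\ref{bound}). Hence, for both signs,
\begin{equation}
\limsup_{\eta\to0}|S({\cal Q})-S^\pm|\le4A^3S^+/j.
\end{equation}
Since $j$ is arbitrary, $S^+=S^-$. In particular, partitions into one and two pieces have the same sum. This is Eq.~(\ref{add}), and Lemma 2 is proved.

{\it Interpretation.}
The walk of Ref.~\cite{src} is the special case
\begin{equation}
U_\epsilon(s,t)=E_\alpha\bigl(-[g(t)-g(s)]^\alpha/\tau\bigr),
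\end{equation}
for which $m_\epsilon=m_g$ exactly. Its jump moments form a time-changed renewal process, known in statistics as a trend-renewal process \cite{trp}. If $\psi$ is the waiting time density of the ordinary walk, the next jump has the normalized density $g'(t)\psi(g(t)-g(s))$. The factor $g'$ explains why the function $\psi(g(t))$ of Ref.~\cite{src} need not be normalized.

By Theorem 1, this exact form is unnecessary, whereas the tail (\ref{tail}) cannot be avoided. Moreover, the concentration profiles from a single release determine all multi-time statistics of the limit, including those of particles released later.

Theorem 2 explains when a changing medium has a single clock. This happens when the change affects the width of a freshly released packet but not its kurtosis. The MSD from one release cannot test the model, since any $M$ fits any $\alpha$ through Eq.~(\ref{ag}). The kurtosis fixes $\alpha$, and Eq.~(\ref{add}) then predicts the MSD for every later release. The windows here refer to newly released particles, not to increments of an aged trajectory.

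To apply condition (d) it is often enough to examine $U_\epsilon$. Let $\alpha<1$. Suppose that Eq.~(\ref{tail}) holds for $0\le s<t$ and that, on each bounded time interval,
\begin{equation}\label{dom}
U_\epsilon(s,t)\le C\tau[g(t)-g(s)]^{-\alpha}.
\end{equation}
Then the condition on the MSD is automatic. To see this, take $g(t)=t$ and put $b=t$ in Eq.~(\ref{last}), so that its left side is 1. This gives the bound $m_\epsilon(0,t)\le\tau/U_\epsilon(0,t)$. By monotonicity and Eq.~(\ref{dom}), $\tau^{-1}\int_r^tU_\epsilon(r,v)dv$ converges uniformly in $r\le t$. Integrating the identity over time, we find that every limit $\mu$ of $m_\epsilon(0,dr)$ satisfies $\int(t-r)_+^{1-\alpha}\mu(dr)=\Gamma(2-\alpha)t$. The only solution of this Abel equation is $m_g(0,dr)$.

As an example, take thermally activated traps \cite{mb} with the depth density $\alpha e^{-\alpha y}$, $y>0$, $\alpha<1$. Let the inverse temperature be weakly modulated, so that in dimensionless time
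\begin{equation}
\gamma_\epsilon(y,t)=\nu\exp\{-y[1+\phi(t)/\ln\nu]\}.
\end{equation}
Here $\phi$ is bounded and continuous, and $\nu\to\infty$. For nonconstant $\phi$, traps of different depths are accelerated by different factors, so no common clock is built into the rates. The substitution $w=\nu e^{-y}$ in Eq.~(\ref{trap}) gives
\begin{equation}
U_\epsilon=\frac{\alpha}{\nu^{\alpha}}\int_0^\nu\!\frac{dw}{w^{1-\alpha}}
\exp\Bigl[-w\!\int_s^t\! e^{-\phi(r)\left(1-\frac{\ln w}{\ln\nu}\right)}dr\Bigr].
\end{equation}
For $1\le w\le\nu$ the inner integral is at least $(t-s)e^{-\sup|\phi|}$. This bound and dominated convergence give Eqs.~(\ref{dom}) and (\ref{tail}), with $\tau=\Gamma(1+\alpha)\Gamma(1-\alpha)\nu^{-\alpha}$ and $g(t)=\int_0^te^{-\phi(r)}dr$. The trajectories therefore converge to $g$--subdiffusion.

{\it Final remarks.}
We have characterized $g$--subdiffusion among the scaling limits of uncoupled, spatially homogeneous walks that satisfy Eq.~(\ref{mono}). Three examples show the role of the hypotheses.

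One release time is not enough in Eq.~(\ref{const}). Let $T_{n+1}=\max(T_n+\tau,Y_{n+1})$, where the $Y_n$ are independent and $\Pr[Y_n\le t]=(1-\tau/t)_+^q$ with $q>0$. Equation (\ref{mono}) holds, and a telescoping product gives $\Pr[N(0,t)\ge n]=(1-n\tau/t)_+^q$. Hence $M(t)=t/(q+1)$ and ${\cal K}_\epsilon(0,t)\to6(q+1)/(q+2)\in(3,6)$ for all $t$. The limit of $L_\epsilon(0,t)$ is bounded and not constant, unlike $\Lambda$ for any $\alpha$. So (b) fails.

The value $K=6$ must be excluded. Take the same $Y_n$ with $q=1$ and put $T_{n+1}=\max(T_n+\tau^2,Y_{n+1})$. For every $s<t$, the variable $L_\epsilon(s,t)$ converges, with its moments, to an exponential variable of mean $t$. Then $M(t)=t$ and the kurtosis tends to 6 in all windows, a value that no $g$--subdiffusion process has.

Equation (\ref{mono}) cannot be omitted from Theorem 1. Let $\alpha<1$. Approximate the law of $\Lambda(1)$, more finely as $\epsilon\to0$, by finitely many positive values $z_i$ with pairwise irrational ratios. The schedules $t_{i,n}=(n\tau/z_i)^{1/\alpha}$, $n\ge1$, are then disjoint. Let the first jump occur at $t_{i,1}$ with the probability assigned to $z_i$, and let $t_{i,n}$ always be followed by $t_{i,n+1}$. The limit is $B(\Lambda(1)t^\alpha)$, a process of the kind discussed in Ref.~\cite{mtm}. It satisfies (b) with $g(t)=t$, but it has no intervals of rest and so violates (a).

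We have not decided whether Eq.~(\ref{mono}) can be dropped from the sufficiency part of Theorem 2, and the proofs give no rate of convergence. Media that change in both space and time also remain to be treated.

\end{document}
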